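# Barenblatt solutions and exact asymptotic behaviour for fractional fast diffusion at and below the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+(-\Delta)^su^m=0$ in $\mathbb R^N$ for $0<m\le m_c=(N-2s)/N$, where there are no fundamental solutions. For $m=m_c$ we find an asymptotic equivalent of every solution with rapidly decaying data, with relative error tending to zero uniformly in space. Its core is an eternal solution whose radius grows faster than any exponential. For $s<1$ this radius depends on the data only through $\int u_0$ and $\int u_0^m$. The result covers the classical equation $s=1$, for which the decay was known on the logarithmic scale. We also find the $L^1$ attractor of all finite-mass solutions and the optimal decay estimate. For every $m<m_c$ we construct the continuation of the Barenblatt family and prove that it is an attractor in relative error.

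## 1. Introduction

We want to know the final behaviour of nonnegative solutions of
$$\partial_tu+(-\Delta)^s(u^m)=0,\qquad x\in\mathbb R^N,\ t>0,\qquad u(\cdot,0)=u_0,\tag{1.1}$$
where $0<s\le1$, $N>2s$ and $0<m\le m_c=(N-2s)/N$.

For $m>m_c$, Vázquez [V] constructed the self-similar fundamental solutions, called Barenblatt solutions, and proved that they attract all solutions of finite mass. Their exponent $\beta=1/(N(m-1)+2s)$ is infinite at $m_c$ and negative below it. At $m_c$ he obtained eternal solutions of infinite mass, but no asymptotic theorem. Below $m_c$ he raised the question of continuing the Barenblatt family and finding its attraction properties. We treat both cases.

Put $p=1/(1-m)$ throughout. Let first $m=m_c$, so that $p=N/2s$. Let $M=\int u_0$, let $\omega_N$ be the area of the unit sphere, and let $\psi=\Gamma'/\Gamma$. Define
$$b=\frac{2^{2s-1}\Gamma(s)\Gamma(\frac N2)}{\Gamma(\frac N2-s)},\qquad \gamma=\frac p2\Big[\psi(\tfrac N2)-\psi(\tfrac N2-s)+\psi(1)-\psi(s)\Big],$$
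$$\Lambda(t)=\Big(\frac{\omega_N(mbt)^p}{(p-1)M}\Big)^{1/(p-1)}=C(N,s)\,M^{-\frac{2s}{N-2s}}\,t^{\frac N{N-2s}}.$$
Our main result concerns data satisfying

**(H)** $u_0\not\equiv0$ and $0\le u_0\le C(1+|x|)^{-q}$ for some $q>N/m$. If $s=1$, $u_0$ also has compact support.

No symmetry is assumed.

**Theorem 1.1.** *Let $m=m_c$. There is a positive, continuous, nonincreasing function $F$, depending only on $N$ and $s$, with $F(0)=1$ and $r^NF(r)\uparrow1$, such that $e^{-Nb\tau}F(|x|e^{-b\tau})$ is an eternal solution of the equation and the following holds. Under* (H),
$$u(x,t)=(1+o(1))\Big(\frac{mb\,t}{\log(R(t)+|x|)}\Big)^{p}\frac1{R(t)^N}\,F\Big(\frac{|x|}{R(t)}\Big)\tag{1.2}$$
*as $t\to\infty$, uniformly in $x\in\mathbb R^N$. If $s<1$, then*
$$R(t)=C_*\Big(\frac{t\,I}{M}\Big)^{1/2s}\Lambda(t)^\gamma e^{\Lambda(t)},\qquad I=\int u_0^m\,dx,\tag{1.3}$$
*with $C_*=C_*(N,s)>0$. If $s=1$, then $R(t)=\rho\,\Lambda(t)^\gamma e^{\Lambda(t)}$ with $\rho=\rho(u_0)>0$ and $\gamma=\frac N{2(N-2)}$, and $F(r)=(1+r^2)^{-N/2}$.*

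In particular, for $s<1$,
$$\|u(t)\|_\infty\sim C(N,s)\,(M/I)^{p}\,\Lambda^{-p-N\gamma}e^{-N\Lambda}.$$
The integral $I$ is not conserved. In fact $\int u^m(t)=\infty$ for every $t>0$. Nevertheless the solution remembers $I$ for ever.

For general data we obtain the following.

**Theorem 1.2.** *Let $m=m_c$, and let $0\le u_0\in L^1$ have mass $M>0$.*

*(i) With $\mathcal N_M(x,t)=|x|^{-N}(mbt/\log|x|)^p\,\mathbf 1_{\{\log|x|>\Lambda(t)\}}$, we have $\|u(t)-\mathcal N_M(t)\|_1\to0$.*

*(ii) If $u_0\in L^r$ for some $r>1$, then $\log\|u(t)\|_\infty\sim-N\Lambda(t)$.*

*(iii) If $u_0\in L^\infty$, then $\|u(t)\|_\infty\le C(N,s)\|u_0\|_\infty\Lambda^{-\sigma}e^{-N\Lambda}$ for all $t>0$. Here $\sigma=p+N\gamma$ if $s<1$, and $\sigma=1+N\gamma$ if $s=1$. This rate is attained.*

Let now $s<1$ and $m<m_c$. Write $(-\Delta)^s|x|^{-\lambda}=k(\lambda)|x|^{-\lambda-2s}$; the function $k$ is given in the Appendix. Put $a=2s/(1-m)$ and $\lambda_0=N-a>0$. The equation has the singular solution
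$$S(x,t)=C_S(1-t)^p|x|^{-a},\qquad C_S^{1-m}=(1-m)k(am),$$
whose extinction time we have normalized to $1$. The function
$$n(\lambda)=1-\frac\lambda{\lambda_0}-m\frac{k(am+\lambda)}{k(am)},\qquad0\le\lambda<N-am,$$
is strictly convex, with $n(0)>0=n(\lambda_0)$. Let $\lambda_1$ be its smallest zero. Put $e_0(\xi)=e^{-\lambda_1\xi}$ if this zero is simple, and $e_0(\xi)=\xi e^{-\lambda_1\xi}$ if it is double.

**Theorem 1.3.** *Let $s<1$, $0<m<m_c$ and $B>0$. There is a bounded, positive, continuous function $F_B$, with $r^aF_B(r)\to C_S$, such that*
$$u_B^*(x,t)=(1-t)^{-N\beta}F_B\big(|x|(1-t)^{-\beta}\big)$$
*solves the equation and has the following property. Let $u_0$ be bounded, with $0\le u_0\le S_0:=S(\cdot,0)$ and*
$$\frac{(-\Delta)^{-s}(S_0-u_0)}{(-\Delta)^{-s}S_0}=(B+o(1))\,e_0(\log|x|)\quad\text{as }|x|\to\infty.\tag{1.4}$$
*Then $u/u_B^*\to1$ uniformly in $\mathbb R^N$ as $t\uparrow1$. The profiles $F_B$ are dilates of one another.*

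Condition (1.4) is easy to check:

- If $n'(\lambda_0)<0$, it holds when $S_0-u_0=O(|x|^{-q})$ with $q>N$. Then $B$ is a fixed multiple of the missing mass $\int(S_0-u_0)$.
- If $n'(\lambda_0)\ge0$, it holds when $|x|^{a+\lambda_1}(S_0-u_0)$ has a positive finite limit at infinity.

Theorem 1.1 is proved in Sections 3 to 9, Theorem 1.2 in Section 10, and Theorem 1.3 in Section 11.

## 2. Historical perspective

**The classical equation.** King [K] analysed the critical exponent for $s=1$ by formal matched expansions. Galaktionov, Peletier and Vázquez [GPV] proved the law $\log\|u(t)\|_\infty\sim-N\Lambda(t)$. They showed that the outer region is governed by a conservation law in the variable $\log|x|$, of which $\mathcal N_M$ is the N-wave. The division into an outer and an inner region comes from these papers. To our knowledge, the size of $\|u(t)\|_\infty$ itself has not been rigorously determined before, even up to a bounded factor.

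Below $m_c$ the continued Barenblatt solutions are explicit when $s=1$. Their attraction properties, including rates, are studied in [DS, BBDGV, FVWY]. A double zero of $n$ corresponds there to the exponent $m=(N-4)/(N-2)$.

**The fractional equation.** The basic theory is due to de Pablo, Quirós, Rodríguez and Vázquez [PQRV]. Weighted and positivity estimates are in [BV]. Symmetrization, the solution $S$ and optimal extinction estimates are in [VV1, VV2]. Jin and Xiong [JX] found the extinction profile of rapidly decaying solutions for the conformal exponent $m=(N-2s)/(N+2s)$. The recent Harnack inequalities of [CDS] concern the range $m>m_c$. We know of no earlier description of the large-time behaviour for $s<1$ and $m=m_c>0$.

**The method.** As in [P, V], we work with the Riesz potential of the solution. The core at the critical exponent carries a vanishing part of the mass, so $L^1$ convergence says nothing about it. Instead we locate the potential with an error $o(1)$ in $\log|x|$.

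Several familiar ideas enter.

- The term $\gamma\log\Lambda$ in $\log R$ recalls Bramson's correction for KPP fronts [Br].
- Our smoothing of the shock imitates the Hopf–Cole formula.
- The uniqueness proofs for limit solutions use the translation-and-compactness argument of front propagation, as in [BH].
- The barriers in Section 11 are the usual combinations of exponentials from KPP theory.

## 3. Preliminaries

We write $L=(-\Delta)^s$ and $\xi=\log|x|$. Primes on functions of $(\xi,t)$ denote derivatives in $\xi$.

**Known facts.** For $0\le u_0\in L^1$, "solution" means the semigroup solution $u\in C([0,\infty);L^1)$. We use the following results for $m\le m_c$; see [PQRV] for $s<1$ and [V2] for $s=1$.

- **(F1)** The semigroup preserves order, contracts $L^1$ distances and does not increase the $L^\infty$ norm. It preserves radially nonincreasing functions [V]. If $m=m_c$, nontrivial bounded solutions are positive for all $t>0$.
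- **(F2)** $t^{-p}u(x,t)$ is nonincreasing in $t$ [BC].
- **(F3)** If $r>N(1-m)/2s$, then $\|u(t)\|_\infty\le Ct^{-\alpha_r}\|u_0\|_r^{\delta_r}$, with $\alpha_r,\delta_r>0$.
- **(F4)** Solutions that are uniformly bounded in a strip are locally equicontinuous in its interior. See [KLP] for $s<1$ and [DGV] for $s=1$.
- **(F5)** Among data with given $L^1$ and $L^\infty$ norms, $\|u(t)\|_\infty$ is largest for a multiple of the indicator of a ball. This is a case of the concentration comparison of [VV1, V2]. It is used only in Section 10.

**Scaling.** If $u$ is a solution, so is $A\,u(\rho x,A^{m-1}\rho^{2s}t)$.

**Potential equation.** For $u_0\in L^1\cap L^\infty$ let $U=L^{-1}u$ be the Riesz potential, and let $E=\int_0^tu^m$. Then
$$LE=u_0-u,\qquad U=U_0-E.\tag{3.1}$$
The second identity holds because the difference of its two sides is $L$-harmonic and lies in $L^r$ for large $r$.

With $a=2s/(1-m)$, define on $\mathbb R^N\setminus\{0\}$
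$$\mathcal Af=|x|^aL(|x|^{-am}f)-k(am)f.$$
This operator commutes with dilations and orthogonal maps. For $s<1$,
$$\mathcal Af(x)=\mathrm{p.v.}\!\int(f(x)-f(x'))\,j(x,x')\,dx',\qquad j(x,x')=\frac{c_{N,s}|x|^a|x'|^{-am}}{|x-x'|^{N+2s}}.$$

**Lemma 3.1.** *Let $\mathcal M$ be $L$ or $\mathcal A$, and let $j$ be its kernel, with $j=0$ if $s=1$. Let $Z$ be continuous in an open set $\Omega\not\ni0$, and let it attain its maximum over $\Omega$ at $x_0$. Suppose that $\mathcal MZ\le\Theta$ in distributions near $x_0$, with $\Theta$ continuous. Then*
$$\Theta(x_0)\ge\int_{\Omega^c}(Z(x_0)-Z(x'))\,j(x_0,x')\,dx'.$$

*Proof.* Replace $Z$ by $Z(x_0)$ outside $\Omega$. If the inequality fails, the new function satisfies $\mathcal MZ\le-c<0$ near $x_0$. Let $V=Z-Z(x_0)$, multiplied by $|x|^{-am}$ if $\mathcal M=\mathcal A$. Then $V\le0=V(x_0)$, and $LV\le-c'<0$ near $x_0$. This contradicts the mean value inequality. ∎

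We write $\mathcal MZ(x_0)$ for $\Theta(x_0)$. The only discontinuous term that occurs is the initial datum, and it is always replaced by a continuous bound.

**Contact points.** Consider a space-time region over a bounded interval $(t_1,t_2]$. Suppose that $Z$ is positive somewhere, while $\limsup Z\le0$ at the initial and lateral boundaries and at infinity. Maximize $Z-\delta(t-t_1)$ for small $\delta>0$. This gives a point where $Z>0$, $Z_t>0$, and $Z$ is maximal on its time slice. We call it a *contact point*.

**Critical variables.** Until the end of Section 9, $m=m_c$ and (H) holds. Then $a=N$, $am=N-2s$ and $k(am)=0$. Put
$$w=|x|^Nu,\qquad P=|x|^{N-2s}U,\qquad Q=|x|^{N-2s}E.$$
By (3.1),
$$P=P_0-Q,\qquad Q_t=w^m,\qquad\mathcal AP=w,\qquad\mathcal AQ=w_0-w.\tag{3.2}$$
Since $pm=p-1$, (F2) says that $Q$ is a concave function of $t^p$. The Riesz kernel is $|x|^{2s-N}/(b\omega_N)$, so (H) gives, for some $\delta>0$,
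$$P_0=\mu+O(|x|^{-\delta})\quad\text{as }|x|\to\infty,\qquad\mu=M/(b\omega_N).\tag{3.3}$$

On radial functions,
$$\mathcal Af(\xi)=bf'(\xi)-\int f''(\xi+\zeta)\,d\pi(\zeta).\tag{3.4}$$
Here $\pi$ is a positive measure of mass $b\gamma/p$, and $\int e^{\lambda|\zeta|}d\pi<\infty$ for $\lambda<2s$. This is proved in the Appendix.

Set
$$\nu=\frac{p-1}{2s}\ \text{ if }s<1,\qquad\nu=0\ \text{ if }s=1,\qquad\eta=\xi+\nu\log t,\qquad\bar\gamma=\gamma+\nu.$$
For $s<1$ this choice gives
$$t|x|^{-2s}=t^pe^{-2s\eta},\qquad w_0\le C|x|^{-2s/m}=Ct^pe^{-2s\eta/m}.\tag{3.5}$$

**The phase.** Let $c_0=(mb)^{p-1}/p$, so that $c_0t^p\Lambda(t)^{1-p}=\mu$. Write a positive function as $f=c_0t^py^{1-p}$, and define its *phase*
$$\Phi[f]=\eta-y-\bar\gamma\log y.$$
The phase increases with $f$. If two functions have bounded phases, then as $\eta\to\infty$ we have $y\sim\eta$ and
$$f_1-f_2=(1+o(1))\,c_0(p-1)\,t^p\eta^{-p}\,(\Phi[f_1]-\Phi[f_2]).\tag{3.6}$$
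We write $\Phi=\Phi[Q]$. Our first aim is to prove that $\Phi$ has a limit at spatial infinity.

## 4. Approximate solutions in logarithmic variables

Let $f=c_0t^py^{1-p}$ with $y=y(\xi,t)>0$. By (3.4),
$$f_t=(mbt/y)^{p-1}\mathcal T,\qquad-\mathcal Af=(mbt/y)^p\mathcal B,$$
where
$$\mathcal T=1-\frac{mty_t}y,\qquad\mathcal B=y'+\frac{y^p}b\int\Big(\frac{p\,y'^2}{y^{p+1}}-\frac{y''}{y^p}\Big)(\xi+\zeta)\,d\pi(\zeta).\tag{4.1}$$
We define the residual
$$\mathcal Rf=(f_t)_+^{1/m}+\mathcal Af=(mbt/y)^p\big(\mathcal T_+^{1/m}-\mathcal B\big).$$
From now on $K=K(N,s)$ is a large constant. In particular $2/K<\min(s,N-2s)$.

**Lemma 4.1.** *Define $Y(\eta)>0$ by $\eta=Y+\bar\gamma\log Y-2KY^{-1/2}$, and put $h=c_0Y^{1-p}$. The function*
$$\Sigma=ph+\nu h'-(-\mathcal Ah)_+^m$$
*is positive and continuous, tends to $\infty$ as $\eta\to-\infty$, and is at least $c\eta^{-p-1/2}$ for large $\eta$.*

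*Proof.* Note that $h$ grows polynomially at $-\infty$. Put
$$\varrho=Y'/Y=(Y+\bar\gamma+KY^{-1/2})^{-1}.$$
Then $\varrho\le K^{-2/3}$, $Y\varrho\le1$, $\varrho\le Y^{-1/2}$, $|\varrho'|\le\varrho^2$ and $Y''\ge0$. Hence $G=Y^{-p-1}Y'^2=Y^{1-p}\varrho^2$ satisfies, for large $K$,
$$|G(\eta+\zeta)-G(\eta)|\le C|\zeta|e^{s|\zeta|}\varrho(\eta)G(\eta).$$
By (4.1), $\mathcal B\le Y\varrho+\gamma\varrho+C\varrho^2$, with $C$ independent of $K$. On the other hand,
$$\mathcal T^{1/m}=(1-m\nu\varrho)^{1/m}\ge1-\nu\varrho=Y\varrho+\gamma\varrho+K\varrho Y^{-1/2}.$$
Thus $\mathcal T^{1/m}-\mathcal B_+\ge\frac12K\varrho Y^{-1/2}$. Since $\mathcal T\le1$, we get $\Sigma\ge\frac m2(mb/Y)^{p-1}K\varrho Y^{-1/2}$, and the assertions follow. ∎

The other barriers all belong to one family. Put $\langle y\rangle=(y^2+K^2)^{1/2}$. Choose a sign, a number $y_0\ge0$, and a bounded smooth function $g$ with $|g'|,|g''|\le1$. Define $y(\xi,t)\in\mathbb R$ by
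$$\eta=y+\bar\gamma\log\langle y\rangle+g\Big(\log\frac{\langle y\rangle}t\Big)\mp2\langle y-y_0\rangle^{-1/2}.\tag{4.2}$$
Then $|y'-1|+|y''|\le C/K\le\frac12$. Also $ty_t=\varsigma y'$, where $\varsigma=\nu+g'$. Given a level $y_*\ge1$, put
$$\tilde y=K\log(e^{y/K}+e^{y_*/K}),\qquad f^\pm=c_0t^p\,\tilde y^{\,1-p}.\tag{4.3}$$

**Lemma 4.2.** *The thresholds below are independent of $g$ and $y_0$.*

*(a) Let $y_*$ be constant. If $z=y-y_0$ is large, then $-\mathcal Af^\pm=(mbt/y)^p(1+O(1/z))$,*
$$\pm\mathcal Rf^\pm\ge\tfrac12(mbt/y)^pz^{-3/2},\qquad\text{and}\qquad\Phi[f^\pm]=g\mp2\langle z\rangle^{-1/2}+O(y^{-2}).$$

*(b) Let $y_*=\Lambda(t)$ and $y_0=0$. If $\Lambda(t)$ is large, then $\mathcal Rf^-\le0$ for all $\xi\in\mathbb R$.*

*Proof.* We apply (4.1) to $\tilde y$. Since $\tilde y\ge1$ is $2$-Lipschitz, we always have $\tilde y(\xi)/\tilde y(\xi+\zeta)\le1+2|\zeta|$.

(a) The range $|\zeta|>z/4$ contributes $O(e^{-cz})$ to $\mathcal B$. In the remaining range, $\tilde y-y$ and its derivatives are exponentially small in $y$, while $y'=1+O(1/z)$ and $y''=O(z^{-2})$. Therefore
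$$\mathcal B=y'+\frac\gamma y+O(z^{-2})=1-\frac\varsigma y\mp z^{-3/2}+O(z^{-2}).\tag{4.4}$$
Also $\mathcal T^{1/m}=1-\varsigma/y+O(z^{-2})$. This gives the first two claims. The third is read from (4.2).

(b) Put $\theta=e^{(y-\tilde y)/K}$, so that $1-\theta=e^{(\Lambda-\tilde y)/K}$. Since $t\Lambda_t=\Lambda/m$,
$$\tilde y'=\theta y',\qquad\tilde y''=\theta y''+\frac{\theta(1-\theta)}Ky'^2,\qquad\mathcal T=\theta+(1-\theta)\frac{\tilde y-\Lambda}{\tilde y}-\frac{m\theta\varsigma y'}{\tilde y}.$$
A shift by $\zeta$ changes $\theta$ and $1-\theta$ by a factor at most $e^{2|\zeta|/K}$. Below, $C$ is independent of $K$.

Suppose $\theta\le\frac12$. Dropping the positive term in the integral gives $\mathcal B\ge\theta(1-C/K)$. Since $(1-\theta)(\tilde y-\Lambda)\le K\theta$, we have $\mathcal T\le\theta(1+CK/\Lambda)$. As $\theta^{1/m}\le2^{1-1/m}\theta$, we obtain $\mathcal T_+^{1/m}\le\mathcal B$ when $K$, and then $\Lambda$, are large.

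Suppose $\theta\ge\frac12$. Then $y\ge\Lambda\ge K$ and $0\le\tilde y-y\le K$. Repeating the computation of (4.4), and keeping the terms containing $1-\theta$, gives
$$\mathcal B\ge\theta\Big(1-\frac\varsigma y+y^{-3/2}\Big)-\frac CK(1-\theta)-C_Ky^{-2}.$$
According as $\tilde y-\Lambda$ is smaller or larger than $\tilde y/K$, the middle term of $\mathcal T$ is at most $(1-\theta)/K$ or $e^{-\tilde y/K^2}$. Hence
$$\mathcal T_+^{1/m}\le\theta^{1/m}\Big(1-\frac\varsigma y\Big)+\frac CK(1-\theta)+C_Ky^{-2}.$$
Now $\theta-\theta^{1/m}\ge c(1-\theta)$ on $[\frac12,1]$, so
$$\mathcal B-\mathcal T_+^{1/m}\ge\Big(\frac c2-\frac CK\Big)(1-\theta)+\frac12y^{-3/2}-C_Ky^{-2}\ge0.\qquad∎$$

## 5. First estimates of the tail

**Proposition 5.1.** *We have $\Phi\le C$ for $\eta\ge\eta_0$ and all $t>0$. If $s<1$, there is a function $\varphi=C(1+|x|^2)^{-qm/2}\ge u_0^m$ such that*
$$Q\le t|x|^{N-2s}\varphi+Ct^p(1+e^{-2sm\eta}).\tag{5.1}$$

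*Proof.* Let $s<1$. Since $qm>N$, we have $|L\varphi|\le B_1|x|^{-N-2s}$ by [BV, Lemma 2.1]. Put $h_1=2B_1^me^{-2sm\eta}$ and
$$\bar Q=t|x|^{N-2s}\varphi+t^p\big[h(\eta-d)+h_1(\eta)\big].$$
Then $-\mathcal Ah_1=Ch_1$ and $ph_1+\nu h_1'\ge h_1$. By (3.5) and the subadditivity of $r\mapsto r^m$, the inequality $\bar Q_t\ge(w_0-\mathcal A\bar Q)_+^m$ follows from
$$\Sigma(\eta-d)\ge(Ch_1)^m-\tfrac12h_1.$$
The right side is at most $C\min(1,e^{-2sm^2\eta})$. By Lemma 4.1, the inequality therefore holds for all $\eta$ if $d$ is large.

Let $\bar E=|x|^{2s-N}\bar Q$. Since $E\le\min(Ct,U_0)$, the function $Z=E-\bar E$ has a contact point with $x\ne0$ unless $Z\le0$. At such a point $u^m>\bar E_t$, so $LZ\le\bar E_t^{1/m}-u<0$. This contradicts Lemma 3.1. Thus $Q\le\bar Q$, which gives both claims by (3.5) and (3.6).

Let $s=1$ and $\operatorname{supp}u_0\subset B_{R_0}$. Comparison with the one-dimensional solutions $C(t/(x\cdot e-R_0)^2)^p$ gives $Q\le Ct^p$ on $|x|=2R_0$. The same contact argument in $|x|>2R_0$ gives $Q\le t^ph(\xi-d)$ for large $d$. ∎

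For $s<1$ and $|x'|\le|x|/2$, the kernel $j(x,x')$ is comparable to $|x|^{-2s}|x'|^{2s-N}$. So (5.1) and (3.5) give, for $\eta=\eta(x,t)\ge2$,
$$\int_{\{\eta(x',t)\le\eta/2\}}\big(Q(x',t)+t^p\big)\,j(x,x')\,dx'\le Ct^pe^{-s\eta}.\tag{5.2}$$

**Proposition 5.2.** *For every $T>0$ we have $\Phi\ge-C_T$ when $t\le T$ and $\eta\ge\eta_0(T)$.*

*Proof.* Choose $R_0$ so that $u_0\not\equiv0$ in $B_{R_0/2}$. By positivity, continuity in $L^1$ and (F2), we have for $t\le T$
$$\int_{B_{R_0/2}}E\ge ct,\qquad Q\ge ct^p\quad\text{on }R_0/2\le|x|\le R_0.$$
Take $f=f^-$ with $y_0=0$, $g\equiv-d$ and constant $y_*$. We have $f\le c_0y_*^{1-p}t^p$. We can therefore fix $y_*$, independently of $d$, so that $f\le Q$ on that annulus and, if $s<1$,
$$\int_{B_{R_0}}(Q-f)\,j(x,x')\,dx'\ge c't|x|^{-2s}\qquad(|x|>R_0,\ t\le T).$$
The function $t^{-p}\mathcal Rf$ depends only on $\eta+d$. It is bounded, and it is negative for large values of its argument. For large $d$ this gives $\mathcal Rf\le c't|x|^{-2s}$ if $s<1$, by (3.5). If $s=1$, it gives $\mathcal Rf\le0$ in $|x|>R_0$.

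At a contact point of $Z=f-Q$ in $|x|>R_0$ we would have $\mathcal AZ\le\mathcal Af+w<\mathcal Rf$. This contradicts Lemma 3.1. Hence $Q\ge f$ there. ∎

**Lemma 5.3.** *Fix $\ell>0$. Then $\Phi(x,t)-\Phi(x',t)\to0$ as $\eta(x,t)\to\infty$, uniformly for $t\le1$ and $\big|\log(|x|/|x'|)\big|\le\ell$.*

*Proof.* The two propositions give $Q(x,t')=(1+o(1))c_0t'^p\eta^{1-p}$ for $t'\in[t/2,2t]$. By concavity in $t^p$,
$$w=(1+o(1))(mbt/\eta)^p.$$
Let $f=f^+$ with $g=0$, $y_0=0$ and $y_*=1$. Given points $(x_n,t_n)$ with $t_n\le1$ and $\eta_n\to\infty$, put
$$Z_n(x)=t_n^{-p}\eta_n^p\,(Q-f)(|x_n|x,t_n)\,\mathbf 1_{\{\log|x|>-\eta_n/2\}}.$$
These functions are uniformly bounded, by (3.6). By (3.2), (3.5), (5.2) and Lemma 4.2(a), $\mathcal AZ_n\to0$ locally uniformly away from the origin.

Interior estimates for $L$ give a subsequence converging locally uniformly to a bounded $Z$. The function $V=|x|^{2s-N}Z$ is $L$-harmonic away from the origin and vanishes at infinity. It is therefore a finite combination of the Riesz kernel and its derivatives. The bound at the origin excludes the derivatives, so $Z$ is constant. Now use (3.6). ∎

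## 6. The initial layer

For large $|x|$ define
$$\overline\Phi(x)=\limsup_{t\to0}\Phi(t^{-\nu}x,t),\qquad\underline\Phi(x)=\liminf_{t\to0}\Phi(t^{-\nu}x,t).$$
This is where the integral $I$ appears.

**Lemma 6.1.** *Let $s<1$. If $u_0$ and $v_0$ satisfy* (H) *and $I(u_0)<I(v_0)$, then $\overline\Phi_u\le\underline\Phi_v$.*

*Proof.* Put $\rho=\varepsilon^{-\nu}$ and $u_\varepsilon(x,t)=\varepsilon^{-p}\rho^Nu(\rho x,\varepsilon t)$. This is a solution with $u_\varepsilon^m(x,0)=\rho^Nu_0^m(\rho x)$. Its phase at $(x,1)$ is $\Phi(\varepsilon^{-\nu}x,\varepsilon)$. By (5.1), its time integral $E^u_\varepsilon=\int_0^tu_\varepsilon^m$ satisfies
$$E^u_\varepsilon\le t\big[\rho^N\varphi(\rho x)+C_0|x|^{-\sigma_0}\big]\qquad(t\le1,\ |x|\le1),\qquad\sigma_0=N-2s(1-m).\tag{6.1}$$
Recall that $u^m(t)\to u_0^m$ in $L^1_{\rm loc}$. Hence, as $\varepsilon\to0$ and uniformly in $t\le1$,
$$\frac1t\int_{B_\delta}E^u_\varepsilon=I(u_0)+o(1)+O(\delta^{N-\sigma_0}).\tag{6.2}$$
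The same holds for $v$.

Fix $\sigma_1\in(\sigma_0,N)$ and put $\chi=|x|^{-\sigma_1}(1+|x|^2)^{(\sigma_1-qm)/2}$. Then $|L\chi|\le C|x|^{-N-2s}$. Let $\kappa>0$ be small. Choose $\delta'<1$ with $C_0|x|^{-\sigma_0}\le\kappa\chi/2$ for $|x|\le\delta'$, and then choose $\delta\ll\delta'$. For small $\varepsilon$ we have $\rho^N\varphi(\rho x)\le\kappa\chi/2$ in $|x|\ge\delta$.

For small $\varepsilon,\varepsilon'$ consider
$$Z=E^u_\varepsilon-E^v_{\varepsilon'}-\kappa t\chi\qquad\text{in }|x|>\delta,\ t\le1.$$
By (6.1), a contact point must have $|x|>\delta'$. At such a point $u_\varepsilon^m>v_{\varepsilon'}^m+\kappa\chi$, so $u_\varepsilon>v_{\varepsilon'}+(\kappa\chi)^{1/m}$. Since $u_\varepsilon(\cdot,0)\le(\kappa\chi)^{1/m}$ nearby, (3.1) gives
$$LZ\le C\kappa t|x|^{-N-2s}.$$
On $B_\delta$ the kernel of $L$ is $c_{N,s}|x|^{-N-2s}(1+O(\delta/\delta'))$. So Lemma 3.1 and (6.2) give
$$LZ\ge\tfrac12c_{N,s}\big(I(v_0)-I(u_0)\big)\,t|x|^{-N-2s}.$$
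This is a contradiction for small $\kappa$.

Thus, for fixed $x\ne0$, we have $E^u_\varepsilon(x,1)\le E^v_{\varepsilon'}(x,1)+\kappa\chi(x)$ for all small $\varepsilon,\varepsilon'$. Let these tend to zero independently, and then let $\kappa\to0$. ∎

**Corollary 6.2.** *For $0<s\le1$, we have $\overline\Phi(x)-\underline\Phi(x)\to0$ as $|x|\to\infty$.*

*Proof.* If $s=1$, then $\nu=0$ and $t^{-p}Q$ is monotone in $t$. So the two functions coincide.

If $s<1$, take $v=\rho^{-N}u(x/\rho,t)$ with $\rho>1$. Then
$$I(v_0)=\rho^{2s}I(u_0),\qquad\Phi_v(x,t)=\Phi_u(x/\rho,t)+\log\rho.\tag{6.3}$$
Lemmas 6.1 and 5.3 give $\overline\Phi(x)\le\underline\Phi(x)+\log\rho+o(1)$. Let $\rho\downarrow1$. ∎

## 7. Precise behaviour of the tail

**Proposition 7.1.** *There is a number $\Phi_\infty$ with the following properties.*

*(i) $\limsup\Phi\le\Phi_\infty$ as $\eta\to\infty$ and $\eta/t\to\infty$.*

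*(ii) For each $T$, $\Phi\to\Phi_\infty$ as $\eta\to\infty$, uniformly for $t\le T$.*

*(iii) If $s<1$, then $\Phi_\infty-\frac1{2s}\log I$ depends only on $N$ and $s$.*

*Proof.* Fix $T\ge1$, and let $C_1$ be a common bound in Propositions 5.1 and 5.2. We treat both signs together. For the upper sign $t$ ranges over any bounded interval $(0,T']$. For the lower sign, $t\le T$.

*Choice of the barrier.* Take $\ell$ large. By Lemma 5.3 and Corollary 6.2, there are an arbitrarily large $\eta_1$, a time $t_1>0$ and a number $\Phi_1$ with $|\Phi_1|\le C_1$ such that
$$|\Phi-\Phi_1|\le1/\ell\qquad\text{in the strip }\eta_1-2\ell\le\eta\le\eta_1,\text{ for }t\le t_1.$$
Define $f=f^\pm$ by
$$y_*=1,\qquad y_0+\bar\gamma\log y_0=\eta_1-3\ell,\qquad g=\Phi_1\pm(5\ell^{-1/2}+g_0).$$
Here $0\le g_0\le2C_1$, and $g_0=0$ near $+\infty$. We take $g_0=2C_1$ on a half-line containing all values of $\log(\langle y\rangle/t)$ that occur in the strip for $t\ge t_1$.

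For $\eta\ge\eta_1-2\ell$, the number $z=y-y_0$ is within a factor $2$ of $\eta-\eta_1+3\ell$. By Lemma 4.2(a), the function $Z=\pm(Q-f)$ is therefore nonpositive in the strip at all times considered.

*Comparison.* Suppose that $Z$ is positive somewhere in $\eta>\eta_1$. In that region $|Z|\le Ct^p\eta^{1-p}$, so there is a contact point. Put $X=\eta-\eta_1+2\ell\ge2\ell$ at this point. By (3.2), (3.5) and Lemma 4.2(a),
$$\mathcal AZ\le Ct^pe^{-2s\eta}\mp\mathcal Rf\le Ct^pe^{-2s\eta}-ct^p\eta^{-p}X^{-3/2}.$$
Apply Lemma 3.1 with $\Omega=\{x':\eta(x',t)>\eta_1-2\ell\}$. Where $\eta(x',t)\ge\eta/2$, we have $Z_+\le Ct^p\eta^{-p}$ by (3.6). On the rest of $\Omega^c$ we use (5.2). This gives
$$\mathcal AZ\ge-Ct^p\big(\eta^{-p}e^{-2sX}+e^{-s\eta}\big).$$
The constants do not depend on $\ell$, $\eta_1$ or $t_1$, and $X\le\eta$. The two bounds are thus incompatible when $\ell$ and $\eta_1$ are large. Hence $Z\le0$.

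*Conclusion.* Define $\Phi_\infty$ as the upper limit in (i). We have shown that $\Phi_\infty\le\Phi_1+5\ell^{-1/2}$, and that the lower limit in (ii) is at least $\Phi_1-5\ell^{-1/2}$. Letting $\ell\to\infty$ proves (ii).

By (ii) and Lemma 6.1, $I(u_0)<I(v_0)$ implies $\Phi_\infty(u)\le\Phi_\infty(v)$. Apply this to the dilates (6.3) of two arbitrary solutions, in both orders. This gives (iii). ∎

## 8. Position of the front

Since $P=P_0-Q\ge0$, the tail formula must break down where $Q$ reaches $\mu$, that is, where $y=\Lambda(t)$. Accordingly, we put
$$\xi_*(t)=\Lambda+\bar\gamma\log\Lambda-\nu\log t+\Phi_\infty,\qquad W(t)=\Big(\frac{mbt}\Lambda\Big)^p=\frac{(p-1)b\mu}\Lambda.\tag{8.1}$$

**Proposition 8.1.** *Let $\zeta=\xi-\xi_*(t)$, and let $t\to\infty$.*

*(a) Locally uniformly in $\zeta$, we have $\zeta_+-o(1)\le bP/W\le K\log(1+e^{\zeta/K})+o(1)$.*

*(b) For large $t$ and all $x$, we have $P/W\le C\min(e^{\zeta/2K},1+\zeta_+)$.*

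*(c) If also $\zeta\to\infty$, then $\Phi\to\Phi_\infty$.*

*Proof.* Let $H=\mu-P$. Then $H_t=w^m$ and $\mathcal AH=-w$. By (3.3), $H-Q=O(|x|^{-\delta})$.

*A starting time.* By Proposition 5.2, $H(\cdot,1)>0$ outside some ball, and $H$ increases with $t$. Inside that ball $P\to0$ uniformly as $t\to\infty$, because $\|u(t)\|_1\le M$ and $\|u(t)\|_\infty\to0$. So we may fix $t_0$ such that $H(\cdot,t_0)>0$ everywhere and Lemma 4.2(b) applies for $t\ge t_0$.

*The initial comparison.* Fix $\varepsilon>0$. Let $f_0$ be the barrier of Lemma 4.2(b) with $g\equiv\Phi_\infty-\varepsilon$. At time $t_0$ we have $f_0\le H$ for large $\xi$, by Proposition 7.1(ii). The same holds for very negative $\xi$, because there
$$\mu-f_0\ge ce^{2\xi/K},\qquad P\le Ce^{(N-2s)\xi}.$$
A compact interval of values of $\xi$ remains.

Lowering $g$ lowers the barrier. Lowering $g$ by a large constant $d$ makes the barrier as small as we please on that interval. We therefore choose $g\le\Phi_\infty-\varepsilon$, equal to $\Phi_\infty-\varepsilon-d$ on a sufficiently long left half-line, and equal to $\Phi_\infty-\varepsilon$ near $+\infty$. The resulting barrier $f$ satisfies $f\le H$ at time $t_0$.

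*Later times.* We have $\limsup(f-H)\le0$ as $\xi\to\pm\infty$, locally uniformly in $t$. At a contact point of $f-H$ we would have $\mathcal A(f-H)=\mathcal Af+w<\mathcal Rf\le0$, against Lemma 3.1. Hence $H\ge f$ for $t\ge t_0$. In particular,
$$P\le\mu\Big(1-\big(\Lambda/\tilde y\big)^{p-1}\Big)\le\frac Wb\,K\log\big(1+e^{(y-\Lambda)/K}\big).$$
Since $\Lambda/t\to\infty$, the value $y=\Lambda$ is taken at $\zeta=-\varepsilon+o(1)$. Also $\frac12\le y'\le2$, and $y'\to1$ for bounded $\zeta$. This proves (b), and the upper bound in (a) since $\varepsilon$ is arbitrary.

For the lower bound in (a), write $Q=c_0t^py_Q^{1-p}$. Proposition 7.1(i) gives $y_Q\ge\Lambda+\zeta-o(1)$. So $P=P_0-Q\ge(W/b)(\zeta-o(1))$.

Finally, $\Phi[f]\to\Phi_\infty-\varepsilon$ as $t,\zeta\to\infty$. Together with $H\ge f$, (3.6) and Proposition 7.1(i), this proves (c). ∎

## 9. Convergence to the eternal solution

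Put $R_1(t)=e^{\xi_*(t)}$, and consider the rescaled solutions
$$v^{(t)}(x,\tau)=W^{-1}R_1^N\,u\big(R_1x,\ t+W^{1-m}\tau\big).$$
Since $W^{1-m}=mbt/\Lambda$, we have $\xi_*(t+W^{1-m}\tau)=\xi_*(t)+b\tau+o(1)$.

**Compactness.** Let $V=L^{-1}v$. For large $t$, (F2) gives $v^m(\tau)\le2\int_{\tau-1}^\tau v^m\le2V(\tau-1)$. By Proposition 8.1(b), on bounded intervals of $\tau$,
$$v^{(t)}\le C|x|^{-N}\min\big(|x|^{1/2K},1+\log_+|x|\big)^{1/m}.$$
The right side belongs to $L^r$ for $r>1$ close to $1$. By (F3) and (F4), the family is bounded and locally equicontinuous. The same bound lets us pass to the limit in the potentials.

Let $\mathcal V$ be the set of locally uniform limits as $t\to\infty$. It is nonempty and compact. It is invariant under the maps
$$v\mapsto e^{Nbh}v(e^{bh}x,\tau+h),\qquad h\in\mathbb R,\tag{9.1}$$
as one sees by replacing $t$ with $t+hW^{1-m}$. Each $v\in\mathcal V$ is nonincreasing in $\tau$, by (F2). It satisfies $V_\tau=-v^m$, and $P=|x|^{N-2s}V$ obeys
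$$(\xi-b\tau)_+\le bP\le K\log\big(1+e^{(\xi-b\tau)/K}\big).\tag{9.2}$$
Each $v$ is positive. Indeed, $hv^m(\tau)\ge V(\tau)-V(\tau+h)$. By (9.2), for large $h$ the right side is the potential of a nonzero nonnegative function.

**Lemma 9.1 (Uniqueness).** *The set $\mathcal V$ has one element, which is the same for all data satisfying* (H).

*Proof.* Let $\mathcal V_1$ and $\mathcal V_2$ correspond to two data, possibly equal. Suppose that the supremum of $Z=P_1-P_2$, over both sets and all $(x,\tau)$, is positive. By (9.2), $Z\to0$ uniformly as $|\xi-b\tau|\to\infty$. By (9.1) and compactness, the supremum is attained by some pair at some point $(x_0,0)$.

At this point $Z_\tau=0$. So $w_1=w_2$ there, and $\mathcal AZ=w_1-w_2=0$. If $s<1$, Lemma 3.1 on a small ball gives $\mathcal AZ>0$, a contradiction.

If $s=1$, the solutions are positive and hence smooth, and
$$Z_\tau+\frac{w_1^m-w_2^m}{w_1-w_2}\,\mathcal AZ=0.$$
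The strong maximum principle makes $Z(\cdot,0)$ a positive constant, which is again a contradiction.

Thus $P_1\le P_2$, and the two roles can be exchanged. ∎

**End of the proof of Theorem 1.1.** By the lemma, the limit is invariant under (9.1) and under orthogonal maps. So it has the form $v=e^{-Nb\tau}F_1(|x|e^{-b\tau})$. Radially nonincreasing data show that $F_1$ is nonincreasing. The inequality $v_\tau\le0$ says that $r^NF_1$ is nondecreasing. Since $w^m=-P_\tau=bP'$, (9.2) shows that its limit is $1$.

On sets $|x|\le CR_1$ we have $\log(R_1+|x|)\sim\Lambda$. There the convergence $v^{(t)}(\cdot,0)\to F_1>0$ gives (1.2), with $F_1,R_1$ in place of $F,R$.

It remains to consider sequences along which $t\to\infty$ and $\xi-\xi_*(t)\to\infty$. Write $Q(x,t)=c_0t^py^{1-p}$. By Proposition 8.1(c), we have $y\sim\xi$ and eventually $y\ge\Lambda$. Let $t_\pm=t(1\pm1/y)$. Then $\xi_*(t_\pm)=\xi_*(t)+O(1)$, so the same proposition gives $y(x,t_\pm)=y+o(1)$. Therefore
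$$\frac{Q(x,t_\pm)-Q(x,t)}{t_\pm-t}=(1+o(1))(mbt/y)^{p-1}.$$
By (F2), $w^m(x,t)$ lies between these two quotients, up to factors $1+O(1/y)$. Hence $w=(1+o(1))(mbt/\xi)^p$. This is (1.2) along such sequences, so (1.2) holds uniformly in $x$.

Finally, set $F(r)=\rho_0^NF_1(\rho_0r)$ and $R=\rho_0R_1$, where $\rho_0^NF_1(0)=1$. By (8.1),
$$R=\rho_0\,e^{\Phi_\infty}(\Lambda/t)^\nu\Lambda^\gamma e^\Lambda.$$
If $s<1$, then $(\Lambda/t)^\nu=C(t/M)^{1/2s}$, and Proposition 7.1(iii) gives (1.3). If $s=1$, then $\nu=0$. The profile equation integrates to $-(F^m)'=(N-2)rF$, so $F=(1+r^2)^{-N/2}$. ∎

## 10. Asymptotic behaviour for general data

We prove Theorem 1.2.

(i) Under (H), change variables to $\xi=\Lambda z$ in (1.2). The product $\Lambda W$ is constant, and $w/W\to z^{-p}\mathbf 1_{\{z>1\}}$ for $z\ne1$. The bound $r^NF(r)\le\min(1,r^N)$ provides an integrable majorant. This proves (i) for such data. The general case follows from density, the $L^1$ contraction, and the identity $\|\mathcal N_M-\mathcal N_{M'}\|_1=|M-M'|$.

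(iii) By (F5) we may take $u_0$ to be a multiple of the indicator of a ball. The scaling group preserves $\Lambda$, so $\|u(t)\|_\infty/\|u_0\|_\infty$ is then a function of $\Lambda$ alone. This function is at most $1$. By Theorem 1.1, it is asymptotic to a positive multiple of $\Lambda^{-\sigma}e^{-N\Lambda}$.

(ii) The upper bound follows from (F3) and from (iii), applied to $u(\cdot,1)$. For the lower bound, apply Theorem 1.1 to bounded, compactly supported data below $u_0$ with mass close to $M$. ∎

## 11. Barenblatt solutions for $m<m_c$

We prove Theorem 1.3. The solution $u$ is the increasing limit of the solutions with data $u_0\mathbf 1_{B_n}$, that is, the minimal solution of [BV]. We have $u\le S$. For the approximations this follows from Kato's inequality, tested with the superharmonic function $(1+|x|^2)^{s-N/2}$; see also [VV2]. Properties (F2)–(F4) and (3.1) pass to the limit.

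We now give some letters a new meaning:
$$w=\frac uS,\qquad P=\frac U{L^{-1}S},\qquad D=1-P,\qquad\tau=-p\log(1-t),\qquad y=\xi-\frac\tau{\lambda_0}.$$
Put $\mathcal K=1+\mathcal A/k(am)$ and $\phi(r)=(1-r)^m-1$. Then $0\le w,D\le1$ and $\mathcal KP=w$. The potential equation becomes
$$P_\tau=P-w^m,\qquad\text{that is,}\qquad D_\tau=D+\phi(\mathcal KD).\tag{11.1}$$
The function $\phi$ is concave and strictly decreasing, and $-mr-Cr^2\le\phi(r)\le-mr$ for $|r|\le1$. The linear operator $\mathcal Pf=f_\tau-f+m\mathcal Kf$ satisfies
$$\mathcal PD\le0,\qquad\mathcal Pe^{-\lambda y}=-n(\lambda)e^{-\lambda y},\qquad\mathcal Pe_0(y)=0.$$

**Step 1. The tail is preserved.** We claim that
$$D=(B+o(1))\,e_0(y)\quad\text{as }y\to\infty,\text{ uniformly in }\tau\ge0.\tag{11.2}$$
Fix $\lambda_2\in(\lambda_1,2\lambda_1)$ close to $\lambda_1$. If the zero $\lambda_1$ is simple, then $n(\lambda_2)<0$, and we put $e_1=e^{-\lambda_2y}$. If it is double, then $n(\lambda_2)>0$, and we put $e_1=e^{-\lambda_1y}$. For $0<\varepsilon<B$ define
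$$f^+=(B+\varepsilon)e_0+Ae_1,\qquad f^-=(B-\varepsilon)e_0-Ae_1+e^{-\lambda_2y}.$$
For $A\ge2$ we have $\mathcal Pf^+\ge0$ and $\mathcal Pf^-\le-ce^{-\lambda_2y}$.

For large $A$, we have $f^-\le D\le f^+$ on the initial and lateral boundaries of the region $\{y>0\}$. At each point of this region we also have
$$\int_{\{y\le0\}}(f^+-1)\,j\,dx'\ge0,\qquad\int_{\{y\le0\}}f^-j\,dx'\le0.\tag{11.3}$$
Indeed, on $-1\le y\le0$ the integrands have the required signs. On $y\le-1$, the kernel is comparable to $|x|^{am-N}|x'|^{-am}$. All the integrals converge, so the term containing $A$ dominates.

By (11.1), $0\le D\le e^\tau D(\cdot,0)$. Thus $D\to0$ at infinity, locally uniformly in $\tau$, and we may argue with contact points.

At a contact point of $e^{-\tau}(D-f^+)$, Lemma 3.1 and (11.3) give $\mathcal K(D-f^+)>0$. Then $\mathcal P(D-f^+)>0$, which is impossible.

At a contact point of $e^{-\tau}(f^--D)$, they give $\mathcal KD\le\mathcal Kf^-$. At this point $f^->0$. So $y$ is large when $A$ is large, and $|\mathcal Kf^-|\le Ce_0$ with $C$ independent of $A$. Since $e_0^2=o(e^{-\lambda_2y})$,
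$$D_\tau-D\ge\phi(\mathcal Kf^-)\ge-m\mathcal Kf^--Ce_0^2\ge f^-_\tau-f^-.$$
This is also impossible. Hence $f^-\le D\le f^+$ in $\{y>0\}$, which proves (11.2).

**Step 2. Decay behind the front.** The function $|x|^{-am}D$ is a multiple of the potential of $S-u\ge0$. By (11.2) and the mean value inequality, for every $\ell$ there is $c_\ell>0$ such that
$$D\ge c_\ell\qquad\text{for }|y|\le\ell,\ \tau\ge0.\tag{11.4}$$
Choose $\ell$ large, then $\delta<c_\ell$ small, and then $\varepsilon\ll\delta$. Put $f=(1-\delta)e^{\varepsilon y}$. At $\tau=0$ we have $P<1$, and on bounded time intervals $P\le C|x|^{am}$. So we can arrange that $P<f$ initially for $y\le0$.

Suppose that $P$ reaches $f$ in $\{y\le0\}$. There is then a first point where this happens. At that time $P-f\le0$ for $y\le\ell$, and $P-f\le\delta$ for $y>\ell$. Lemma 3.1 gives
$$\mathcal A(P-f)\ge-C\delta e^{-a(\ell-y)}\ge-C'\delta e^{-a\ell}f.$$
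Since $\mathcal Af=O(\varepsilon)f$, we get $w\ge f(1-C\varepsilon-C\delta e^{-a\ell})$. Using $f\le1-\delta$, we conclude that
$$P_\tau=f-w^m\le-\big((1-m)\delta-C\varepsilon-C\delta e^{-a\ell}\big)f<-\frac\varepsilon{\lambda_0}f=f_\tau.$$
This cannot happen at a first touching point. Therefore
$$P\le e^{\varepsilon y}\quad\text{everywhere}.\tag{11.5}$$

**Step 3. Compactness and uniqueness.** Since $\beta=-p/\lambda_0$, the rescaling
$$v_h(x,t)=h^{N\beta}u\big(h^\beta x,\,1-h(1-t)\big)$$
preserves the equation, the solution $S$ and the variable $y$. As in Section 9, (F2) and (11.5) give
$$v_h\le C|x|^{-a}\min(1,|x|^{\varepsilon/m})$$
for small $h$, locally uniformly in $t<1$. This function lies in $L^r$ for $r$ slightly larger than $N/a=N(1-m)/2s$. By (F3) and (F4), the limits as $h\to0$ form a nonempty compact set, which is invariant under the rescaling. The limits satisfy (11.1), (11.2), (11.4) and (11.5) for all $\tau\in\mathbb R$. They are positive, by the argument of Section 9.

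Take the limit sets of two data with the same $B$, and let $\kappa=\sup D_1/D_2$ over both sets and all points. The quotient tends uniformly to $1$ as $|y|\to\infty$. If $\kappa>1$, the supremum is therefore attained.

At that point $Z=D_1-\kappa D_2\le0$ satisfies $Z=Z_\tau=0$. Lemma 3.1 on a small ball gives $\mathcal KD_1>\kappa\mathcal KD_2$. By (11.1) and the concavity of $\phi$,
$$0=\phi(\mathcal KD_1)-\kappa\phi(\mathcal KD_2)\le\kappa\big[\phi(\mathcal KD_1/\kappa)-\phi(\mathcal KD_2)\big]<0,$$
a contradiction.

So the limit is unique and depends only on $B$. It is therefore radial and self-similar, and we call it $u_B^*$. The examples after Theorem 1.3 show that admissible data exist. The map $u\mapsto\rho^au(\rho x,t)$ multiplies $B$ by $\rho^{-\lambda_1}$. Thus every $B>0$ occurs, and the profiles are dilates of one another.

**Step 4. Relative error.** Step 3 gives $u/u_B^*\to1$ uniformly where $y$ is bounded above.

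Let $t\uparrow1$ and $y\to\infty$. Put $t'=t+\delta(1-t)$, with $\delta\in(0,1)$ fixed. By (F2) and (11.2),
$$u^m(t)\ge(1-o(1))\frac{U(t)-U(t')}{t'-t}\ge(1-o(1))(1-\delta)^{p-1}S^m(t).$$
Since $\delta$ is arbitrary and $u\le S$, we get $u/S\to1$. Passing to the limit in the rescaling shows that $r^aF_B(r)\to C_S$. Hence $u/u_B^*\to1$ in this region too. ∎

## Appendix. The operator $\mathcal A$ on radial functions

For $-2s<\lambda<N$ one has the classical formula (see [V, Appendix 1])
$$k(\lambda)=2^{2s}\frac{\Gamma(\frac{N-\lambda}2)\,\Gamma(s+\frac\lambda2)}{\Gamma(\frac{N-\lambda}2-s)\,\Gamma(\frac\lambda2)}=k(N-2s-\lambda).$$
Let $m=m_c$. Then $\mathcal Ae^{\lambda\xi}=k(\lambda)e^{\lambda\xi}$, and expansion at $\lambda=0$ gives
$$k(\lambda)=b\lambda-\frac{b\gamma}p\lambda^2+O(\lambda^3).$$

If $s=1$, then $\mathcal Af=(N-2)f'-f''$. So (3.4) holds with $\pi=\delta_0$.

If $s<1$, let $J(\zeta)\,d\zeta$ be the image of $j(x,x')\,dx'$ under $\zeta=\log(|x'|/|x|)$. Then $J\le C|\zeta|^{-1-2s}$ for $|\zeta|\le1$, and $J\le Ce^{-2s|\zeta|}$ for $|\zeta|\ge1$. Since $\mathcal A\xi=k'(0)=b$,
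$$\mathcal Af=bf'-\int\big(f(\xi+\zeta)-f(\xi)-\zeta f'(\xi)\big)J(\zeta)\,d\zeta.$$
Taylor's formula with integral remainder gives (3.4), with $\pi(\mathbb R)=-k''(0)/2=b\gamma/p$. Taking $f=e^{\lambda\xi}$ shows also that $k$ is strictly concave.

## Comments and extensions

- The exponent $N/m$ in (H) is the threshold for the finiteness of $I$. For slower decay we prove only Theorem 1.2.
- The factor $(tI/M)^{1/2s}$ in (1.3) has no counterpart for $s=1$. It comes from the long jumps made during the first instants, at a rate proportional to $\int u_0^m$.
- We have no closed formula for $C_*$, for $\rho(u_0)$, or for the profiles when $s<1$. We do not obtain a rate for the relative error.
- Theorem 1.3 concerns data with the tail of $S$, as does the classical attraction theory. Rapidly decaying data with $m<m_c$ pose a different problem, which is not treated here.
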